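\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbbm 1}
\newcommand{\p}{\mathsf P}
\newcommand{\q}{\mathsf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Change of measure up to and after a random time: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Girsanov-type theorem by which Kreher extended a result of Mortimer and Williams beyond an honest time. The proof treats the whole time axis at once. It uses no dual projections, no description of the predictable processes of the enlarged filtration, and no approximation of the random time. It applies to every continuous local martingale and every honest time, without further assumptions on the filtration or the time. We also give brief proofs of Kreher's theorems on locally absolutely continuous changes of measure and on the absence of arbitrage up to a random time.
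\end{abstract}

\maketitle

\section{Introduction}

Mortimer and Williams (1991) computed the drift which a continuous $(\p,\F_t)$-martingale $U$ acquires before a random time $\sigma$ when $\p$ is replaced by $\q=\rho.\p$ and $(\F_t)$ by its progressive enlargement $(\G_t)$. Kreher (2013) removed their positivity assumption and, for honest times, continued their formula past $\sigma$. With
\[h_t=\E^\p(\rho\1_{\{\sigma>t\}}|\F_t),\qquad k_t=\E^\p(\rho\1_{\{\sigma\leq t\}}|\F_t),\]
her result \cite[Theorem 4.6]{Kreher} says that
\[U_t-\int_0^{\sigma\wedge t}\frac{d\br{U,h}_u}{h_u}-\int_\sigma^{\sigma\vee t}\frac{d\br{U,k}_u}{k_u}\]
is a local $(\q,\G_t)$-martingale. We regard this as the main theorem of \cite{Kreher}, and our purpose is to simplify its proof.

For $\rho\equiv1$ the formula is due to Barlow (1978) and to Jeulin and Yor (1978). The usual proof represents a $(\G_t)$-predictable process by two $(\F_t)$-predictable ones and evaluates martingales at $\sigma$ by means of a dual projection, cf.~\cite{Jeulin,Protter}. Combining the outcome with Girsanov's theorem gives the result for general $\rho$, even for martingales with jumps, cf.~\cite[XX.81]{DMM}. Kreher uses the theorem of Mortimer and Williams before $\sigma$ and a dyadic approximation of $\sigma$ afterwards. Nikeghbali and Yor (2006) express the Az\'ema supermartingale through the running maximum of a local martingale and enlarge initially with the overall maximum. Song (2013) glues together solutions found on random intervals.

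None of these steps is needed below. The proof rests on two observations. First, it suffices to test the martingale property at time $s$ on the events $F$ and $F\cap\{\sigma\leq r\}$, where $F\in\F_s$ and $r\leq s$. Provided that we do \emph{not} split $U$ at $\sigma$, each test involves only the bracket of $U$ with a martingale, namely $h+k$ or $c_t=\E^\p(\rho\1_{\{\sigma\leq r\}}|\F_t)$. Second, if $\sigma$ is honest, then at every time after $r$ the martingale $c$ equals either $0$ or $k$. Brackets are local, so this determines $\br{U,c}$. No limit has to be taken at $\sigma$, where $1/k$ may be singular, and the zeros of $h$ and $k$ need no separate treatment.

The ingredients have precedents. The martingale test is elementary and, as far as I recall, a version of it is already in \cite{Barlow}. Computing a drift from brackets with conditional probabilities is Yor's method for initial enlargements, cf.~\cite[Chapter 12]{Yor} and \cite[Theorem 3.4]{NY}. The relation between $c$ and $k$, and the resulting relation between their brackets, occur in Kreher's treatment of the interval after $\sigma$. A related property of the conditional law of $\sigma$ is the starting point of Li and Rutkowski (2013). The contribution here is to show that this relation and the locality of brackets prove the entire theorem, on both sides of $\sigma$.

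Section \ref{general} fixes the notation and the tools. Section \ref{hon} contains the proof of the main theorem. The remaining sections are not used in that proof. They apply the same martingale test, together with classical computations, to the other general drift and no-arbitrage theorems of \cite{Kreher}: Section \ref{upto} treats arbitrary random times and locally absolutely continuous measures, and Section \ref{finance} treats no arbitrage.

\section{General theory}\label{general}

\subsection{Setup and notation}

Let $(\Omega,\F,(\F_t)_{t\geq0},\p)$ be a filtered probability space satisfying the usual conditions or, as in \cite{Kreher}, the natural conditions of \cite{NN}. Let $\sigma:\Omega\to[0,\infty]$ be $\F$-measurable and put
\[\G'_t:=\F_t\vee\sigma\big(\{\sigma\leq r\};\,r\leq t\big),\qquad \G_t:=\bigcap_{s>t}\G'_s.\]
We fix a random variable $\rho\geq0$ with $\E^\p\rho=1$ and set $\q:=\rho.\p$. The supermartingale $h$ and the submartingale $k$ of the introduction are taken c\`adl\`ag. They are the $(\p,\F_t)$-optional projections of $\rho\1_{\{\sigma>t\}}$ and $\rho\1_{\{\sigma\leq t\}}$, and their sum is the martingale $\rho_t:=\E^\p(\rho|\F_t)$.

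If $U$ is a continuous local martingale and $Y$ a semimartingale, then $\br{U,Y}$ denotes their quadratic covariation, which is continuous. We call $Y$ a local martingale if $Y-Y_0$ is one, and we set $1/0:=0$. Processes considered under $\q$ need only be defined outside a $\q$-null set.

\subsection{Standard tools}

We use two textbook facts about $(\p,\F_t)$.

\medskip
\noindent{\bf (P) Projection} \cite[VI.57]{DM}. Let $\xi\geq0$ be a measurable process with optional projection $\eta$, let $H\geq0$ be optional, and let $\Gamma$ be continuous, adapted and increasing. Then
\[\E^\p\int_0^\infty\xi_uH_u\,d\Gamma_u=\E^\p\int_0^\infty\eta_uH_u\,d\Gamma_u.\]
By linearity, the integrands may be signed and $\Gamma$ may be of finite variation, provided that the expectations converge absolutely.

\medskip
\noindent{\bf (L) Locality.} If $U$ is a continuous local martingale and $Y,Y'$ are semimartingales, then
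\[d\br{U,Y}=d\br{U,Y'}\quad\text{on the set }\{Y=Y'\}.\]
Indeed, let $X=Y-Y'$ have continuous martingale part $X^c$ and local times $\ell^x$. The occupation times formula \cite[Section IV.7]{Protter} gives $\int_0^t\1_{\{X_u=0\}}d\br{X^c}_u=\int_{\{0\}}\ell_t^x\,dx=0$. By the Kunita--Watanabe inequality, $d\br{U,X}$ does not charge $\{X=0\}$ either.

\medskip
Taking $Y'=0$, we see that $d\br{U,Y}$ does not charge $\{Y=0\}$. In particular, our convention about $1/0$ does not affect integrals such as $\int d\br{U,k}/k$.

\begin{lem}\label{test}
Let $\mathsf R$ be a probability measure on $\F$ and let $Y$ be a right-continuous, $(\G'_t)$-adapted, $\mathsf R$-integrable process. Suppose that
\[\E^{\mathsf R}\big(\1_{F\cap C}(Y_t-Y_s)\big)=0\]
whenever $s<t$, $F\in\F_s$, and either $C=\Omega$ or $C=\{\sigma\leq r\}$ with $r\leq s$. Then $Y$ is an $(\mathsf R,\G_t)$-martingale. If $Y$ is constant on $[\sigma,\infty)$, only $C=\Omega$ has to be checked.
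\end{lem}

\begin{proof}
The events $F\cap C$ form a $\pi$-system which contains $\Omega$ and generates $\G'_s$. Hence $Y$ is a $(\G'_t)$-martingale. Backward martingale convergence gives $\E^{\mathsf R}(Y_t|\G_s)=\lim_{u\downarrow s}Y_u=Y_s$. If $Y$ is constant on $[\sigma,\infty)$, then $Y_t-Y_s=0$ on $\{\sigma\leq r\}$.
\end{proof}

\section{Changes of measure for honest times}\label{hon}

\begin{df}
The time $\sigma$ is honest if for every $t>0$ there is an $\F_t$-measurable random variable $\sigma_t$ such that $\sigma=\sigma_t$ on $\{\sigma<t\}$.
\end{df}

Honesty enters only through the following lemma.

\begin{lem}\label{key}
Let $\sigma$ be honest, let $r\geq0$, and let $c$ be the c\`adl\`ag martingale $c_t=\E^\p(\rho\1_{\{\sigma\leq r\}}|\F_t)$. Then on $(r,\infty)$ we have $c\in\{0,k\}$ and, for every continuous local $(\p,\F_t)$-martingale $U$,
\[d\br{U,c}=\frac ck\,d\br{U,k}.\]
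\end{lem}

\begin{proof}
For $t>r$ we have $\{\sigma\leq r\}=\{\sigma_t\leq r\}\cap\{\sigma<t\}$. Hence $c_t=\1_{\{\sigma_t\leq r\}}k_t$ a.s.~whenever $\p(\sigma=t)=0$, which excludes only countably many $t$. By right-continuity, $c(k-c)$ vanishes identically on $(r,\infty)$. By (L), the two measures in the statement agree on $\{c=0\}$ and on $\{c=k>0\}$.
\end{proof}

\begin{thm}\label{main}
Let $\sigma$ be honest and let $U$ be a continuous local $(\p,\F_t)$-martingale. Then the integrals in
\[B_t:=\int_0^{\sigma\wedge t}\frac{d\br{U,h}_u}{h_u}+\int_\sigma^{\sigma\vee t}\frac{d\br{U,k}_u}{k_u},\qquad t\geq0,\]
converge absolutely $\q$-a.s., and $U-B$ is a local $(\q,\G_t)$-martingale.
\end{thm}

\begin{proof}
Stopping $U$ at an $(\F_t)$-stopping time stops $B$ at the same time. We may therefore assume that $U_0=0$ and that $U$ and the total variations of $\br{U,h}$ and $\br{U,k}$ are bounded. By (P),
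\[\E^\q\int_0^\infty|dB_u|=\E^\p\int_0^\infty\left(h_u\frac{|d\br{U,h}_u|}{h_u}+k_u\frac{|d\br{U,k}_u|}{k_u}\right)<\infty.\]
Thus $B$ is well defined, continuous and integrable under $\q$.

Take $s<t$, $F$ and $C$ as in Lemma \ref{test}, and set
\[c_u:=\E^\p(\rho\1_C|\F_u),\qquad I:=\E^\p\left(\1_F\int_s^td\br{U,c}_u\right).\]
If $C=\Omega$, then $c=h+k$, and (P) and (L) give
\[\E^\q\big(\1_{F\cap C}(B_t-B_s)\big)=\E^\p\left(\1_F\int_s^t\Big(h_u\frac{d\br{U,h}_u}{h_u}+k_u\frac{d\br{U,k}_u}{k_u}\Big)\right)=I.\]
If $C=\{\sigma\leq r\}$ with $r\leq s$, then on $C$ the interval $[s,t]$ lies after $\sigma$, so (P) and Lemma \ref{key} give
\[\E^\q\big(\1_{F\cap C}(B_t-B_s)\big)=\E^\p\left(\1_F\int_s^tc_u\frac{d\br{U,k}_u}{k_u}\right)=I.\]
In both cases the total variation of $\br{U,c}$ on $[s,t]$ is bounded. Since $U$ is bounded and $c$ is a uniformly integrable martingale, the local martingale $U_uc_u-U_sc_s-\int_s^ud\br{U,c}$, $u\in[s,t]$, is of class (D). It is therefore a martingale, and
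\[\E^\q\big(\1_{F\cap C}(U_t-U_s)\big)=\E^\p\big(\1_F(U_tc_t-U_sc_s)\big)=I.\]
By Lemma \ref{test}, $U-B$ is a $(\q,\G_t)$-martingale.
\end{proof}

\begin{rem}
The standing assumptions of \cite{Kreher} are:
\begin{itemize}
\item[{\bf (A)}] $\p(\sigma=T)=0$ for all $(\F_t)$-stopping times $T$;
\item[{\bf (C)}] every $(\p,\F_t)$-martingale is continuous.
\end{itemize}
Under (C) every local martingale is continuous, so Theorem \ref{main} contains \cite[Theorem 4.6]{Kreher}. We have used neither assumption, and $\rho$ may vanish with positive probability. The choice $\rho\equiv1$ gives the formula of Barlow, Jeulin and Yor for continuous local martingales.
\end{rem}

\section{Changes of measure up to an arbitrary random time}\label{upto}

From now on we assume (A) and (C), and $\sigma$ need not be honest. In particular $0<\sigma<\infty$ a.s., so that $h_\infty=0$.

\subsection{A Girsanov-type theorem}

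Let $h=m-a$ be the Doob--Meyer decomposition of the class (D) supermartingale $h$. For predictable $H\geq0$,
\begin{equation}\label{dual}
\E^\p(\rho H_\sigma)=\E^\p\int_0^\infty H_u\,da_u,
\end{equation}
because both sides equal $\E^\p(\1_F(h_s-h_t))$ for $H=\1_F\1_{(s,t]}$ with $F\in\F_s$. By \eqref{dual} and (A), the predictable process $a$ has no jumps. Hence $h$ is continuous.

Let $T_0^h$ be the first zero of $h$. Then $\q(\sigma>T_0^h)=\E^\p(h_{T_0^h})=0$, so (A) gives $\sigma<T_0^h$ $\q$-a.s. By \eqref{dual}, it follows that $da$ does not charge $\{h=0\}$. On $[0,T_0^h)$ we define
\[\mu_t:=\int_0^t\frac{dh_u}{h_u},\qquad\mu^F_t:=\int_0^t\frac{da_u}{h_u}.\]

The next result contains \cite[Theorems 2.1 and 2.5]{Kreher}. For strictly positive $h$ it goes back to \cite{MW}. The computation based on \eqref{dual} is the classical one of \cite{JY}.

\begin{thm}\label{before}
Let $U$ be a local $(\p,\F_t)$-martingale and $V:=U-\br{U,\mu}$. Then
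\[V_{t\wedge\sigma},\qquad J_t:=\1_{\{\sigma\leq t\}}-\mu^F_{t\wedge\sigma},\qquad X_t:=\1_{\{\sigma>t\}}V_t\exp(\mu^F_t)\]
are local $(\q,\G_t)$-martingales. In particular, $\mu^F_{t\wedge\sigma}$ is the $(\q,\G_t)$-dual predictable projection of $\1_{\{\sigma\leq t\}}$.
\end{thm}

\begin{proof}
Localize as in the proof of Theorem \ref{main}. By (P), the first two processes are $\q$-integrable. They are constant after $\sigma$, so only $C=\Omega$ has to be checked in Lemma \ref{test}.

Let $s<t$, $F\in\F_s$ and $W_u:=\1_F(U_{t\wedge u}-U_{s\wedge u})$. The local martingale $Wh+\int W\,da-\br{W,h}$ starts at zero and is of class (D). Hence \eqref{dual}, (P) and (L) yield
\[\E^\q W_\sigma=\E^\p\int_0^\infty W_u\,da_u=\E^\p\br{W,h}_\infty=\E^\q\left(\1_F\int_{s\wedge\sigma}^{t\wedge\sigma}\frac{d\br{U,h}_u}{h_u}\right).\]
Similarly,
\[\q\big(F\cap\{s<\sigma\leq t\}\big)=\E^\p\big(\1_F(a_t-a_s)\big)=\E^\q\left(\1_F\int_{s\wedge\sigma}^{t\wedge\sigma}\frac{da_u}{h_u}\right).\]
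This proves the first two claims. Finally,
\[\1_{\{\sigma>t\}}\exp(\mu^F_t)=1-\int_0^t\exp(\mu^F_{u\wedge\sigma})\,dJ_u\]
is a local martingale of finite variation. Its product with the continuous local martingale $V_{t\wedge\sigma}$ is $X_t$, which is therefore a local martingale.
\end{proof}

\subsection{Locally absolutely continuous change of measure}

The following corollary contains \cite[Theorem 3.1]{Kreher}.

\begin{cor}
Suppose only that $\q$ is a probability measure having a density $\tilde\rho_t$ with respect to $\p$ on each $\G_t$. Define $h_t$ and $k_t$ with $\tilde\rho_t$ in place of $\rho$. Then Theorems \ref{main} and \ref{before} remain valid.
\end{cor}

\begin{proof}
On $[0,n]$ the processes $h$ and $k$ coincide with those associated with $\rho=\tilde\rho_n$, and $\q=\tilde\rho_n.\p$ on $\G_n$. So the processes in question are local $(\q,\G_t)$-martingales on $[0,n]$ for every $n$.
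\end{proof}

\section{No arbitrage up to a random time}\label{finance}

We use the fundamental theorem of asset pricing \cite{DS}: a continuous semimartingale satisfies no free lunch with vanishing risk (NFLVR) if and only if it is a local martingale under some equivalent probability measure. Let $S$ be a continuous semimartingale satisfying NFLVR in $(\F_t)$, and let $\q=\rho.\p$ be such a measure for $S$.

Write $Z$ and $A$ for the processes $h$ and $a$ of Section \ref{upto} that belong to the density $1$. Thus $Z_t=\p(\sigma>t|\F_t)$ and $Z_\infty=0$. Let $\zeta$ be the first zero of $Z$, so that $\sigma<\zeta$ a.s., and put
\[D_t:=\exp\left(-\int_0^{t\wedge\zeta}\frac{dA_u}{Z_u}\right),\qquad N_t:=\frac{Z_t}{D_t}\quad(t<\zeta).\]
The process $D$ is continuous and decreasing. Both $dA$ and $dD$ are carried by $[0,\zeta)$, where $dA/N=-dD$. For an $(\F_t)$-stopping time $T$ set
\[L_t:=\frac{\rho_{t\wedge\sigma\wedge T}}{N_{t\wedge\sigma\wedge T}},\qquad t\in[0,\infty].\]

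The next theorem contains \cite[Theorems 7.2 and 7.9]{Kreher} and their corollaries. For honest times see also \cite{FJS}. Computing expectations at $\sigma$ through the pair $(1-D,N)$ is the method of \cite{Kardaras}.

\begin{thm}\label{nflvr}
The process $L$ is a uniformly integrable $(\p,\G_t)$-martingale if and only if
\begin{equation}\label{crit}
D_T\1_{\{Z_T=0\}}=0\quad\text{a.s.}
\end{equation}
In this case $(S_{t\wedge\sigma\wedge T})$ is a local $(\G_t)$-martingale under the equivalent probability measure $L_\infty.\p$, and hence satisfies NFLVR in $(\G_t)$. This applies in particular if $Z_T>0$ a.s.~or if $D_\infty=0$ a.s.
\end{thm}

\begin{proof}
Let $R\leq T$ be an $(\F_t)$-stopping time and $Y$ a bounded $(\q,\F_t)$-martingale. On $\{\sigma\leq R\}$ we use \eqref{dual} with density $1$, and on $\{\sigma>R\}$ we condition on $\F_R$. Then we apply (P), noting that $\rho_uY_u$ is the optional projection of $\rho Y_\infty$. This gives
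\begin{align}
\E^\p(L_RY_{\sigma\wedge R})&=\E^\p\left(-\int_0^R\rho_uY_u\,dD_u+\rho_RY_RD_R\1_{\{Z_R>0\}}\right)\notag\\
&=\E^\q\big(Y_R(1-D_R)+Y_RD_R\1_{\{Z_R>0\}}\big)\notag\\
&=\E^\q Y_0-\E^\q\big(Y_RD_R\1_{\{Z_R=0\}}\big).\label{mass}
\end{align}
Taking $Y=1$ and $R=T$, we see that \eqref{crit} is equivalent to $\E^\p L_\infty=1$. As $\E^\p L_0=1$, the condition is necessary.

Now assume \eqref{crit}. Since $Z$ and $D$ are constant after $\zeta$, the last term in \eqref{mass} vanishes for every $R\leq T$. In particular $\E^\p L_R=1$. Let $s<t$ and $F\in\F_s$. For $u=s$ and $u=t$, choose $R=u\wedge T$ on $F$ and $R=T$ elsewhere. Subtracting the two identities gives $\E^\p(\1_F(L_t-L_s))=0$. By Lemma \ref{test}, $L$ is a non-negative $(\p,\G_t)$-martingale. It is uniformly integrable because $\E^\p L_\infty=1$.

Since $L_\infty>0$ a.s., the probability measure $\p^*:=L_\infty.\p$ is equivalent to $\p$. By stopping we may assume that $S-S_0$ is bounded. Then \eqref{mass} with $R=T$ and $Y_u=\1_F(S_{t\wedge u}-S_{s\wedge u})$ reads
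\[\E^{\p^*}\big(\1_F(S_{t\wedge\sigma\wedge T}-S_{s\wedge\sigma\wedge T})\big)=0.\]
Another application of Lemma \ref{test} completes the proof.
\end{proof}

\begin{rem}
In \cite{Kreher} the process $N$ is continued as a constant after $\zeta$, with $Z=ND$, and the criterion is written as $\E^\p(D_\infty\1_{\{T_0^N\leq T\}})=0$, where $T_0^N$ is the first zero of $N$. This is the same as \eqref{crit}. Indeed, $\{Z_T=0\}=\{\zeta\leq T\}$, on this event $D_T=D_\infty$, and $T_0^N=\zeta$ on $\{D_\infty>0\}$.
\end{rem}

\end{document}
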